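\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\RP}{\mathbb{R}P^2}

\title{How Rare are Small Hedgehogs in Nematics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\sc PACS} numbers: 61.30.Jf 64.70.Md
\end{center}

\begin{abstract}
A rapid quench into the nematic phase produces many line defects and
almost no hedgehogs. Their rarity has been estimated by discretizing both
space and the order parameter. Here an exact law is proved for the
continuous tensor field $Q$. A hedgehog inside a small sphere forces all
twenty components of $Q$ and its gradient to be small. In a smooth
non-degenerate Gaussian field with correlation length $\xi$, a sphere of
radius $r\ll\xi$ therefore encloses a hedgehog with probability asymptotic
to a constant times $(r/\xi)^{25}$, against $(r/\xi)^3$ for a vector order
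parameter. The density of hedgehogs enclosed by spheres of radius at most
$r$ is of order $(r/\xi)^{22}\xi^{-3}$.
\end{abstract}
\newpage

A nematic liquid crystal supports both line defects (``strings'') and point
defects (``hedgehogs''), yet at first only strings are seen after a
pressure quench \cite{Chuang}. Hindmarsh \cite{Hind} traced this to the
fact that the director around a hedgehog must cover the projective plane
$\RP$ twice. He gave one of six directions at random to each of twelve
domains arranged as an icosahedron, and found a hedgehog with probability
$60/6^{12}\simeq3\times10^{-8}$. He also observed that the object so formed
is really a small loop of string. The estimate depends on the six
directions, on the arrangement of the domains, and on a rule for
interpolating between them. It cannot say how the abundance of hedgehogs
depends on their size, because the smallest size is put in by hand.

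This letter dispenses with all three ingredients and finds the dependence
on size. Let the order parameter be a smooth Gaussian field with
correlation length $\xi$. We prove that a given sphere of radius $r$
encloses a hedgehog with probability
\begin{equation}\label{main}
P(r)=\big(c+o(1)\big)\,(r/\xi)^{25}\qquad (r\to0),
\end{equation}
where $0<c<\infty$. We also prove that the number density $N(r)$ of
hedgehogs enclosed by spheres of radius at most $r$, with any centres,
obeys
\begin{equation}\label{dens}
c_1\,(r/\xi)^{22}\,\xi^{-3}\;\le\;N(r)\;\le\;c_2\,(r/\xi)^{22}\,\xi^{-3}
\end{equation}
for small $r$, with $c_1,c_2>0$. The exponents are the same for every
non-degenerate covariance. They follow from a deterministic inequality,
Eq.~(\ref{key}) below, which holds for any twice continuously
differentiable field.

The order parameter $Q(x)$ lies in the five-dimensional space $V$ of real
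traceless symmetric $3\times3$ matrices, with norm $|Q|=(\tr\,Q^2)^{1/2}$.
Its eigenvalues are $\lambda_1\ge\lambda_2\ge\lambda_3$, and the director
is the eigenvector of $\lambda_1$. The strings are the set where
$\lambda_1=\lambda_2$ \cite{SS}. A {\em hedgehog surface} is a smoothly
embedded 2-sphere $\Sigma$, of any shape, which meets no string and on which
the director, lifted to a unit vector $n:\Sigma\to S^2$, has degree
$q\ne0$. This property survives uniformly small changes of $Q$. The
quantities $P$ and $N$ refer to round hedgehog surfaces. Such a surface
surrounds any charged loop whose distance from the other strings exceeds
its own diameter, and so any loop which looks like a point defect. We write
$|\nabla Q|$ and $|\nabla^2Q|$ for the largest norms of the first and second
derivatives along unit vectors, $B_r$ for the closed ball $|x|\le r$, and
\begin{equation}
M=\max_{B_r}|\nabla^2Q| .
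\end{equation}

There are two standard descriptions of the field left by a quench. One is
the picture of independent domains \cite{Kibble} joined by the geodesic
rule, which gives exact probabilities for spheres \cite{LP} and for strings
in $\RP$ \cite{Vach}, and on which Ref.~\cite{Hind} is based. The other
takes the field to be Gaussian \cite{OJK}. It gives exact defect densities
for vector order parameters \cite{Halp,LM}, and has been used for
correlations in nematics \cite{Bray,Wick}. Wickham \cite{Wick} obtains a
hedgehog density of order $\xi^{-3}$ by taking the director along a Gaussian
{\em vector} field, a model which has no strings. Here the tensor itself is
random. We assume that $Q$ is centred, stationary and Gaussian with $C^2$
sample paths, and that the 50 components of $(Q,\nabla Q,\nabla^2Q)$ at a
point have a non-singular covariance matrix. An example is five independent
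components with correlation $\exp(-|x|^2/2\xi^2)$, which is what linearized
relaxational dynamics makes of white noise. The amplitude may afterwards
saturate in any way which preserves the eigenvectors and their order,
without changing $P$ or $N$.

It helps to begin with a vector order parameter. A monopole is then a
simple zero, and the field near it is linear in $x$. To have one in $B_r$,
three components must be of order $r$ at the origin, so the probability is
proportional to $r^3$. The tensor must also be small at the origin. On any
hedgehog surface in $B_r$ the director takes every value, so at some point
it equals the lowest eigenvector $e_-$ of $Q(0)$. There
$e_-\!\cdot Qe_-\ge e_+\!\cdot Qe_+$, where $e_+$ is the highest eigenvector
of $Q(0)$. Since $|Q|\le\lambda_1-\lambda_3$, it follows that
\begin{equation}\label{value}
|Q(0)|\le 2r\,\big(|\nabla Q(0)|+rM\big).
\end{equation}
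This suggests a probability of order $r^5$.

That guess fails, because {\em an affine field $L(x)=L_0+x_iL_i$ has no
hedgehog surface}. To see this we use the known parametrization of its
degenerate points by a conic \cite{Roy}. After a small perturbation we may
suppose that $L_0,\dots,L_3$ are linearly independent. Then $L$ maps
$\mathbb{R}^3$ bijectively onto a set
$\{Y\in V:\tr(KY)=0,\ \tr(K'Y)=-1\}$, for some non-zero $K,K'\in V$. The
matrices with $\lambda_1=\lambda_2$ are $-t(bb^T-\frac13I)$, with $t\ge0$
and $|b|=1$. The strings are therefore given by
\begin{equation}
b\cdot Kb=0,\qquad b\cdot K'b>0,\qquad t=1/(b\cdot K'b).
\end{equation}
As $K$ is indefinite, the first equation defines a path-connected conic in
$\RP$. This conic contains three orthogonal directions, because if $b$ lies
on it then $K$ has zero trace on the plane $b^\perp$. The values of
$b\cdot K'b$ in these directions add up to $\tr\,K'=0$, so one of them is
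not positive. Starting from any point of a string, we can thus move along
the conic until $t\to\infty$. Every string runs to infinity, and a surface
which meets no string encloses none. The director then extends over the
enclosed ball, and $q=0$.

A general field differs from its affine Taylor polynomial by at most
$r^2M/2$ in $B_r$. No eigenvalue moves by more than this along the straight
interpolation between the two. The interpolation must close the gap
$\lambda_1-\lambda_2$ somewhere on a hedgehog surface, so {\em every
hedgehog surface $\Sigma\subset B_r$ satisfies}
\begin{equation}\label{gap}
\min_\Sigma\,(\lambda_1-\lambda_2)\le r^2M .
\end{equation}

This leaves a loophole. The affine part might be large but almost
degenerate somewhere on $\Sigma$, so that a small correction could create a
hedgehog. Such near misses could dominate the probability. Our central
result is that on a round sphere they do not occur. {\em There is an
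absolute constant $C$ such that, if $Q$ is $C^2$ on $B_r$ and the sphere
$|x|=r$ is a hedgehog surface, then}
\begin{equation}\label{key}
|Q(0)|+r\,|\nabla Q(0)|\le C\,r^2M .
\end{equation}
By (\ref{value}) it is enough to bound the gradient. We scale so that
$r=1$ and $|\nabla Q(0)|=1$, and call the unit sphere $S$. We suppose that
$M=\ep$ is below a sufficiently small absolute constant, and derive a
contradiction in five steps. Throughout, $C$ stands for absolute constants
which may change from line to line.

The first step turns the double covering into a count. For a unit vector
$b$, choose an orthonormal basis $(u,u')$ of $b^\perp$, and for $Y\in V$
define
\begin{equation}
Y^b=\tfrac12\,(u\cdot Yu-u'\cdot Yu')+i\,u\cdot Yu' .
\end{equation}
Then $|Y^b|\le|Y|$. The quadratic form $Y$ restricted to $b^\perp$ has
eigenvalues $-\frac12b\cdot Yb\pm|Y^b|$, and its upper eigenvector makes an
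angle $\frac12\arg Y^b$ with $u$. Put $\nu=n\cdot u+i\,n\cdot u'$. Wherever
$n\cdot b=0$ on $S$, the director is the upper eigenvector of the restricted
form, with a simple eigenvalue, so $Q^b$ is a positive multiple of
$\nu^2\neq0$. This holds on the boundaries of the two open sets
$\{n\cdot b>0\}$ and $\{n\cdot b<0\}$. On each of them $\nu$ has Brouwer
degree $\pm q$ at $0$, and hence $Q^b$ has degree $\pm2q$. By Sard's theorem
there are arbitrarily small complex numbers $z$ which $Q^b$ takes at four or
more points of $S$. (The same doubling gives the four nodal lines which
leave an acoustic triple point \cite{Park}.)

The second step uses the roundness of $S$. Three of these points lie on a
circle in $S$, with centre $y$, radius $R$ and plane $\Pi$. We claim that
\begin{equation}\label{circle}
|\pa_wQ^b(y)|\le3\ep R\ \ \mbox{for unit }w\parallel\Pi,\qquad
|Q^b-z|\le7\ep R^2\ \ \mbox{on the circle}.
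\end{equation}
Let $f=\mathrm{Re}\,(e^{i\chi}Q^b)$ for any phase $\chi$, and suppose that
the projection of $\nabla f(y)$ on $\Pi$ has length $\alpha>3\ep R$. Measure
the angle $\phi$ round the circle from this projection. Then
\begin{equation}
|df/d\phi+\alpha R\sin\phi|\le\ep R^2,\qquad
|d^2f/d\phi^2+\alpha R\cos\phi|\le2\ep R^2 .
\end{equation}
The critical points of $f$ on the circle lie in the two arcs
$|\sin\phi|<1/3$, and $df/d\phi$ is strictly monotone on each arc. So there
are at most two, whereas Rolle's theorem gives three. This proves the first
bound in (\ref{circle}). Taylor's theorem then gives
$|Q^b-Q^b(y)|\le\frac72\ep R^2$ on the circle, and the second bound follows.

The third step picks a pole on $S$. Choose a unit vector $v$ for which
$A=\pa_vQ(0)$ has norm 1, and let $a_1\ge a_2\ge a_3$ be the eigenvalues of
$A$. Reversing $v$ if necessary, we have $a_2\le0$. Then
$a_1=|a_2|+|a_3|$, so that
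\begin{equation}
a_1-a_2\ge a_1\ge1/\sqrt2,\qquad |a_3|\ge a_1/2 .
\end{equation}
Since $v$ maximizes $|\pa_vQ(0)|$, the function $\tr(AQ(x))$ has gradient
$v$ at the origin, and gradient within $\ep$ of $v$ throughout the ball.
Let $p$ be a point where it attains its minimum on $S$. The gradient at $p$
is normal to $S$, so $p$ is within $2\ep$ of $\pm v$, and comparison of the
values selects $-v$. Write $k=-p$ for the inward normal, and let $\beta$ be
the largest value of $|\pa_tQ(p)|$ over unit vectors $t\perp k$. We have
\begin{equation}\label{pole}
|\pa_kQ(x)-A|\le3\ep\ \ (x\in B_1),\qquad
\tr\big(A\,\pa_tQ(p)\big)=0\ \ (t\perp k).
\end{equation}
For $x\in S$ at distance $\rho$ from $p$ we have $k\cdot(x-p)=\rho^2/2$.
Taylor expansion about $p$ therefore gives
\begin{equation}\label{taylor}
|Q(x)-Q(p)-\tfrac12\rho^2A|\le\beta\rho+2\ep\rho^2 .
\end{equation}
Note that $Q(p)\ne0$, because $S$ meets no string.

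The fourth step shows that
\begin{equation}\label{upper}
\beta\le C\ep,\qquad \beta^2\le C\ep^2\,|Q(p)| .
\end{equation}
Take any $b$ with $|A^b|\ge1/4$, and a circle obeying (\ref{circle}) with
$|z|\le|Q(p)|$. Let $D$ be the greatest distance from $p$ to this circle, so
that $R\le D$ and $|y-p|\le D$. At the farthest point, (\ref{circle}) and
(\ref{taylor}) give $D^2/8\le2|Q(p)|+\beta D+9\ep D^2$. Hence
\begin{equation}
D\le\Delta\equiv\min\big\{2,\ C(\beta+|Q(p)|^{1/2})\big\}.
\end{equation}
The derivative of $Q^b$ at $p$ has norm at most 2, and along $\Pi$ it has
norm at most $3\ep R+\ep|y-p|\le4\ep\Delta$. Now fix a unit $t\perp k$ and put
$X=\pa_tQ(p)$. The plane spanned by $k$ and $t$ contains a direction
parallel to $\Pi$, so the derivative multiplies areas in that plane by at
most $8\ep\Delta$. With (\ref{pole}) this says that
\begin{equation}\label{wedge}
\big|\,\mathrm{Im}\,(\overline{A^b}\,X^b)\,\big|\le
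\eta\equiv8\ep\Delta+3\ep\beta .
\end{equation}
We apply this four times, in the eigenbasis $e_1,e_2,e_3$ of $A$. The first
three choices make $A^b$ real and larger than $1/4$:
\[
\begin{array}{lll}
(u,u')&A^b&\mathrm{Im}\,X^b\\[2pt]\hline
(e_1,\ e_2)&(a_1-a_2)/2&X_{12}\\
(e_1,\ e_3)&(a_1-a_3)/2&X_{13}\\
((e_1+e_2)/\sqrt2,\ e_3)\quad&-3a_3/4\quad&(X_{13}+X_{23})/\sqrt2
\end{array}
\]
Thus the off-diagonal entries of $X$ are at most $C\eta$. The fourth choice
is $u+iu'=\sqrt{2/3}\,(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$. For
diagonal $Y\in V$ it gives $Y^b=(Y_{11}+\omega^2Y_{22}+\omega Y_{33})/3$,
which is $1/\sqrt6$ times an isometry onto $\mathbb{C}$. In particular
$|A^b|>1/4$. By (\ref{pole}) the diagonal part $X_d$ of $X$ is orthogonal to
$A$, so $|\mathrm{Im}\,(\overline{A^b}X_d^b)|=|X_d|/6$, and (\ref{wedge})
gives $|X_d|\le C\eta$. Altogether $\beta\le C\ep(\Delta+\beta)$. Using each
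of the two bounds on $\Delta$ in turn, and absorbing the terms $C\ep\beta$,
we obtain (\ref{upper}).

The fifth step proves the opposing inequality
\begin{equation}\label{lower}
|Q(p)|\le C\beta^2 .
\end{equation}
Put $e=e_1$. For unit $u\perp e$ let $g_u=e\cdot Qe-u\cdot Qu$, and let
\begin{equation}
g=\min_ug_u=\tfrac32\,e\cdot Qe-|Q^e|,\qquad G=\{x\in S:g(x)>0\}.
\end{equation}
Points where $n=\pm e$ belong to $G$, and points where $n\cdot e=0$ do not.
Since $q\ne0$, both $e$ and $-e$ are attained. So at least two components of
$G$ contain a point with $n=\pm e$.

We show that one of them is very close to $p$. Throughout the ball,
$\pa_kg_u\ge a_1-a_2-6\ep\ge1/2$, while
$|\pa_tg_u|\le2(\beta+\ep|x-p|)$ for unit $t\perp k$. Let $\theta$ be the
polar angle measured from $p$. Along a meridian,
\begin{equation}\label{merid}
dg_u/d\theta\ge\tfrac12\sin\theta-2\beta-2\ep\theta\ge\theta/16-2\beta
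\qquad(0\le\theta\le3\pi/4).
\end{equation}
Along any great circle with arc length $s$, using $\beta\le C\ep$,
\begin{equation}\label{convex}
|\,d^2g_u/ds^2-\cos\theta\;\pa_kg_u\,|\le C\ep .
\end{equation}
By (\ref{convex}) every $g_u$, and hence $g$, is concave along great
circles in the cap $\theta\ge3\pi/4$. The part of $G$ in that cap is
therefore connected. By (\ref{merid}), every point of $G$ with
$\theta\ge32\beta$ is joined to that part within $G$. So there is a component
$G_1$ which lies in the cap $\theta<32\beta$ and contains a point $x_1$ with
$n(x_1)=\pm e$. For small $\ep$ we have $32\beta<\pi/4$.

Let $x_2$ be a boundary point of $G_1$, so that $g(x_2)=0$, and let
$x_3\in G_1$ maximize $g$ on the closure of $G_1$. We claim that
$Q^e(x_3)=0$. If not, choose the basis $(u,u')$ of $e^\perp$ to make
$Q^e(x_3)$ real and positive. Take a great circle through $x_3$, with $s=0$
there, along which $\mathrm{Im}\,Q^e$ has zero derivative at $x_3$. On it
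$|Q^e|=\mathrm{Re}\,Q^e+O(s^4)$, and so $g=g_u+O(s^4)$. But
$d^2g_u/ds^2>0$ at $x_3$ by (\ref{convex}), which is impossible at a maximum.

We now have three points in the cap $\theta\le32\beta$. The part of $Qe$
perpendicular to $e$ vanishes at $x_1$, $g$ vanishes at $x_2$, and $Q^e$
vanishes at $x_3$. These three quantities are Lipschitz functions of the
matrix $Q$, and $|Q|$ is at most $C$ times the sum of their magnitudes. By
(\ref{taylor}), $|Q-Q(p)|\le C\beta^2$ on the cap. All three are therefore
at most $C\beta^2$ at $p$, which proves (\ref{lower}). Together,
(\ref{upper}) and (\ref{lower}) give $|Q(p)|\le C\ep^2|Q(p)|$. As $Q(p)\ne0$,
this is false for small $\ep$, and (\ref{key}) is proved.

We can now calculate the probabilities. Set $\xi=1$, and from here on allow
constants to depend on the law of $Q$. We treat three events together:
\begin{itemize}
\item[$E_1$:] the sphere $|x|=r$ is a hedgehog surface;
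\item[$E_2$:] some round sphere in $B_r$ is a hedgehog surface;
\item[$E_3$:] $B_r$ contains a hedgehog surface, of any shape, on which
$\lambda_1-\lambda_2>\kappa\max_{B_r}|Q|$.
\end{itemize}
Here $0<\kappa\le1$ is fixed, and constants may depend on it. Each event
implies an inequality of the form (\ref{key}). For $E_2$, apply (\ref{key})
at the centre of the sphere and expand back to the origin. For $E_3$,
(\ref{gap}) gives $\max_{B_r}|Q|\le r^2M/\kappa$, and Taylor's theorem gives
$r|\nabla Q(0)|\le\max_{B_r}|Q|+r^2M/2$.

Let $J=(Q(0),\nabla Q(0))\in\mathbb{R}^{20}$, and let $\varphi$ be its
Gaussian density. Linear regression on $J$ gives
\begin{equation}
Q(x)=\Lambda(x)J+Z(x),
\end{equation}
where $\Lambda$ is deterministic and $C^2$, and $Z$ is a Gaussian field
independent of $J$ with $Z(0)=0$ and $\nabla Z(0)=0$. By our assumption the
Hessian of $Z$ at the origin is a non-degenerate Gaussian vector. The
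variable $M_Z=\max_{B_1}|\nabla^2Z|$ has finite moments of all orders, as
does the supremum of any continuous Gaussian field on a compact set
\cite{AT}. For $r\le1$ we have $M\le M_Z+C|J|$, while (\ref{key}) gives
$|J|\le CrM$. So $M\le CM_Z$ on each event, once $r$ is below a fixed
constant.

Now substitute $Q(0)=r^2U$ and $\nabla Q(0)=rW$. The Jacobian is
$(r^2)^5\,r^{15}=r^{25}$, and so
\begin{equation}\label{integral}
\mathrm{Prob}(E_j)=r^{25}\left\langle\int dU\,dW\;
\varphi(r^2U,rW)\,\mathbf{1}_{E_j}\right\rangle_{\!Z}.
\end{equation}
By (\ref{key}) the integrand vanishes unless $|U|,|W|\le CM_Z$. The average
is therefore at most $C\langle M_Z^{20}\rangle$, which is finite. For fixed
$U$, $W$ and $Z$, the rescaled field $r^{-2}Q(rx)$ converges uniformly on
$B_1$ to
\begin{equation}
\hat Q(x)=U+x_iW_i+\tfrac12\,x_ix_j\,\pa_i\pa_jZ(0).
\end{equation}
The field $xx^T-\frac13|x|^2I$ has $n=x$ and $\lambda_1-\lambda_2=1$ on $S$,
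and norm at most $\sqrt{2/3}$ in $B_1$. Whenever $\hat Q$ is close to it,
all three events occur for small $r$. This is an open set of coefficients,
and it has positive measure. Fatou's lemma now bounds the average in
(\ref{integral}) from below, and
\begin{equation}\label{all}
C^{-1}r^{25}\le\mathrm{Prob}(E_j)\le C\,r^{25}\qquad(j=1,2,3)
\end{equation}
for all small $r$.

For $E_1$ the limit exists. The non-zero matrices with
$\lambda_1=\lambda_2$ form a submanifold of codimension two in $V$. By
Sard's theorem, for almost every $U$ the restriction of $\hat Q$ to $S$
avoids $0$ and is transverse to this submanifold. If it misses the
submanifold, then so does every nearby field, and with the same $|q|$. If it
meets the submanifold, the crossing has local degree $\pm1$, and every
nearby field has a string on $S$. In both cases $\mathbf{1}_{E_1}$
converges. Dominated convergence gives (\ref{main}), with
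\begin{equation}\label{const}
c=\varphi(0)\,\Big\langle\mathrm{vol}\,\big\{(U,W):\,
S\mbox{ is a hedgehog surface for }\hat Q\big\}\Big\rangle_{\!Z}.
\end{equation}

In defining the density we must avoid counting one hedgehog many times.
Take a cube of side at least $3r$, and find the largest number of disjoint
balls in it which have radius at most $r$ and are bounded by hedgehog
surfaces. Let $N(r)$ be the mean of this number per unit volume. Balls of
radius $r$ on a cubic lattice of spacing $3r$ show that
$N(r)\ge P(r)/(6r)^3$. For the upper bound, consider radii between $s/2$ and
$s$, and divide space into cells of side $s$. A cell contains the centres of
a bounded number of such balls. If it contains any, then $E_2$ occurs with
radius $2s$ about the middle of the cell. By (\ref{all}) these balls
contribute at most $Cs^{-3}s^{25}$ to the density. Summing over
$s=r,r/2,r/4,\dots$ proves (\ref{dens}), uniformly in the size of the cube.

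In the regime described by (\ref{main}), halving the radius makes a
hedgehog about $3\times10^7$ times less likely. For a vector order parameter
the factor is 8. The suppression is not peculiar to Gaussian statistics.
Suppose only that $J$ has a bounded density and that
$\max_{B_1}|\nabla^2Q|$ has all its moments. For any $\delta>0$ the
probability that $M>r^{-\delta}$ falls faster than any power of $r$, and
otherwise (\ref{key}) confines $J$ to a volume $Cr^{25-20\delta}$. Hence
$P(r)=O(r^{25-20\delta})$.

Two limitations should be stated. First, the constant (\ref{const}) has not
been evaluated, and the results are asymptotic. They give no numerical value
at $r\simeq\xi$, where the estimate of Ref.~\cite{Hind} is meant to apply.
Second, we have required the enclosing surface either to be round or, as in
$E_3$, to keep some fixed fraction of the order. Inequality (\ref{key})
needs such a condition. Consider the cylinder $0\le x_1\le1$,
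$x_2^2+x_3^2\le1$, with its edges rounded off, and the field
$x_1(ee^T-\frac13I)+\delta\,(ww^T-\frac13I)$. Here $w(x_2,x_3)$ is a smooth
unit vector which covers the sphere once and equals $e$ near the rim. For
small $\delta$ the boundary is a hedgehog surface, although the gradient is
of order 1 and the second derivatives are of order $\delta$. For completely
unrestricted surfaces, (\ref{value}) and the regression above bound the
probability by $Cr^5$, and (\ref{all}) bounds it below by $C^{-1}r^{25}$. The
exact exponent in that case is left open.

We close with the structure behind the exponent. In the domain picture the
obstruction to point defects is the vanishing of $H_2(\RP)$ \cite{Hind}. In
the continuum it appears as the squaring $\nu\mapsto\nu^2$, which makes every
component $Q^b$ wind twice, and a nearly affine field cannot do this on a
sphere. The radial hedgehog is known to vanish quadratically at its centre
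\cite{Wick}. By (\ref{key}) this is true of every smooth point hedgehog,
whatever its symmetry or charge. A string requires two conditions on the
field and a vector monopole three, so both occur in three dimensions without
tuning. A point hedgehog requires twenty: five on $Q$, each costing $r^2$,
and fifteen on $\nabla Q$, each costing $r$.

\end{document}
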